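\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\yy}{\mathbf{y}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{An asymptotic Sidon basis of order $3-\eta$ for all $\eta<2-\sqrt2$}
\author{Claude}
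\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B13, 11B83, 05D40}
\keywords{Sidon sets, asymptotic bases, probabilistic method, additive energy}

\begin{document}

\begin{abstract}
Niu recently refined Pilatte's solution of the Erd\H{o}s--S\'ark\"ozy--S\'os
problem by constructing asymptotic Sidon bases of order $3-\eta$ for
$\eta<0.0527$. We extend the range to $\eta<2-\sqrt2=0.5857\ldots$. There is a
single Sidon set $\cS\subset\N$ such that, for each such $\eta$, all large
integers $m$ have the form
\[
m=s_1+s_2+s_3,\qquad s_1,s_2,s_3\in\cS,\qquad s_1\le m^{1-\eta}.
\]
This set attains Ruzsa's exponent $\sqrt2-1$, and for that exponent the range of
$\eta$ is optimal up to its endpoint. It also solves Niu's problem on almost equal
summands, and a problem of S\'andor in the range that Niu proposed as a first
target. Finally, one Sidon set can serve for all $\eta<1$ if and only if there is
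a Sidon set with counting function $x^{1/2+o(1)}$. The proofs use random
translations and a second moment argument in place of Sawin's theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sidon sets}
A subset of an abelian group is a \emph{Sidon set} if its elements satisfy
$s_1+s_2=s_3+s_4$ only when $\{s_1,s_2\}=\{s_3,s_4\}$. For $\cS\subset\N$ put
$\cS(x)=|\cS\cap[1,x]|$. Counting differences gives $\cS(x)\ll x^{1/2}$ for every
Sidon set, and finite Sidon sets of this size are classical \cite{HR83}.

Much less is known about sets that are dense at every scale. The greedy bound
$\cS(x)\gg x^{1/3}$ was improved by a power of $\log x$ by Ajtai, Koml\'os and
Szemer\'edi \cite{AKS81}. The record
\begin{equation}\label{eq:ruzsa}
\cS(x)=x^{\sqrt2-1+o(1)}
\end{equation}
belongs to Ruzsa \cite{Ru98}, and Cilleruelo \cite{Ci14} reached it again using
discrete logarithms. Erd\H{o}s's question whether $\cS(x)=x^{1/2+o(1)}$ is possible
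remains open; it is Problem \#39 in \cite{Bl}.

\subsection{Asymptotic Sidon bases}
A set is an \emph{asymptotic basis of order $k$} if all large integers are sums of
$k$ of its elements. Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ESS94} asked for a Sidon
set which is an asymptotic basis of order $3$. The orders $7$, $5$, $4$ and
$3+\varepsilon$ were obtained by Deshouillers and Plagne \cite{DP09}, Kiss
\cite{Ki10}, Kiss, Rozgonyi and S\'andor \cite{KRS14}, and Cilleruelo \cite{Ci15},
respectively. Pilatte \cite{Pi24} settled the question by combining the
construction of \cite{Ci14} with an equidistribution theorem of Sawin \cite{Saw24}
over function fields.

Following Niu \cite{Niu26}, we call $\cS$ an \emph{asymptotic basis of order
$3-\eta$} if every large $m$ is a sum of three elements of $\cS$, one of which is
at most $m^{1-\eta}$. Niu attributes the next question to Xi.

\begin{problem}[{\cite[Problem 1.2]{Niu26}}]\label{prob:xi}
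How large can $\eta$ be if a Sidon set is an asymptotic basis of order $3-\eta$?
\end{problem}

By truncating Pilatte's construction, Niu \cite[Theorem 1.1]{Niu26} showed that
each $\eta<0.0527$ is possible. To our knowledge this is the best previous result.
Our main theorem is the following.

\begin{theorem}\label{thm:main}
There is a Sidon set $\cS\subset\N$ satisfying \eqref{eq:ruzsa} which is an
asymptotic basis of order $3-\eta$ for every
\[
0<\eta<2-\sqrt2=0.5857\ldots.
\]
\end{theorem}

Every asymptotic basis of order $3-\eta$ satisfies
\begin{equation}\label{eq:count}
\cS(x)^2\,\cS(x^{1-\eta})\gg x
\end{equation}
for large $x$. Hence no set satisfying \eqref{eq:ruzsa} admits any
$\eta>2-\sqrt2$.

Two further questions are raised in \cite[Section 6]{Niu26}. S\'andor asks for
representations with $s_1\ll m^\alpha$ and $s_2\ll m^\beta$ when $\alpha+\beta>1$,
and Niu suggests $\alpha+\beta>\sqrt2$ as a first goal. Niu also asks whether all
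three summands can be $m/3+O(m^\theta)$ for some $\theta<1$. We reach that goal
and answer the second question.

\begin{theorem}\label{thm:more}
The set $\cS$ in Theorem \ref{thm:main} can be chosen to have both of the
following properties.
\begin{enumerate}
\item[(i)] If $0<\alpha\le\beta\le1$ and $\alpha+\beta>\sqrt2$, then every large
$m$ equals $s_1+s_2+s_3$ with $s_i\in\cS$, $s_1\le m^\alpha$, $s_2\le m^\beta$ and
$s_3\ge m/4$.
\item[(ii)] If $\theta>3-3/\sqrt2=0.8786\ldots$, then every large $m$ equals
$s_1+s_2+s_3$ with $s_i\in\cS$ and $|s_i-m/3|\le m^\theta$ for $i=1,2,3$.
\end{enumerate}
\end{theorem}

The strongest conceivable answer to Problem \ref{prob:xi} turns out to be
equivalent to a positive answer to Erd\H{o}s's question.

\begin{theorem}\label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] Some Sidon set $\cA\subset\N$ satisfies $\cA(x)=x^{1/2+o(1)}$.
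\item[(b)] Some Sidon set is an asymptotic basis of order $3-\eta$ for every
$0<\eta<1$.
\end{enumerate}
If they hold, then some Sidon set has the properties in Theorem \ref{thm:more}
for all $\alpha+\beta>1$ and all $\theta>3/4$.
\end{theorem}

The exponent $\sqrt2-1$ is reached by deleting elements. Niu suggested using
Cilleruelo's deletion argument, and noted the difficulty of counting the
representations that survive it. We avoid this difficulty by deleting first and
creating the representations afterwards. Apart from its size, all we need from the
initial Sidon set is an \emph{upper} bound for the number of coincidences between
sums of three elements, and such a bound survives deletion. It implies that many
integers have many representations. We then cut the set into pieces and translate
the pieces independently at random, so that every large integer is covered. The
residues of an element modulo a few auxiliary integers, its \emph{tags}, record
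its translation. The tags lie in finite Sidon sets, so the translations cancel
from any equation $s_1+s_2=s_3+s_4$.

Several ingredients are borrowed. The set in Lemma \ref{lem:base} is Cilleruelo's,
with the random moduli of \cite[Section 3]{Ci14}; we add the energy estimate.
Lemma \ref{lem:tags} builds on Ruzsa's modular Sidon set \cite{Ru93}, which
Cilleruelo \cite{Ci15} showed to be a basis of order $3$, and its part (ii) is
modelled on \cite[Lemma 3.1]{Pi24}. Free random digits and the final use of
disjoint triples come from \cite{Pi24,Niu26}. We recall the idea of replacing
Sawin's theorem by random shifts indexed by Sidon tags from an informally
circulated proof of Pilatte's theorem (Problem \#157 in \cite{Bl}). We cannot give
a precise reference for it; we claim no credit for that idea and quote no result
from that proof.

\subsection{Structure of this paper}
Section \ref{sec:prelim} provides the initial Sidon set and the sets of tags.
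Section \ref{sec:constr} defines the random set, and Section \ref{sec:sidon}
verifies its Sidon property. Section \ref{sec:basis} produces the representations
and proves the three theorems. Section \ref{sec:remarks} discusses their sharpness
and what remains open.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\ldots\}$ and use $O$, $o$, $\ll$ and $\gg$ in the usual way.
Binary positions are numbered from $0$. In a Sidon set, a nonzero difference
$x-x'$ determines the pair $(x,x')$. Moreover,
\begin{equation}\label{eq:triples}
\begin{gathered}
\text{two triples from a Sidon set with the same sum}\\
\text{are either disjoint or permutations of each other.}
\end{gathered}
\end{equation}

Besides Chebyshev's estimates we use two classical theorems; see
\cite[Chapters 11 and 18]{IK04}. \emph{Weil's bound} states that
$|\sum_{x\in\F_p}\chi(g(x))|\le(\deg g)\sqrt p$ if $p$ is an odd prime, $\chi$ is
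the quadratic character, and $g\in\F_p[X]$ is not a constant times a square.
\emph{Linnik's theorem} states that the least prime in a reduced residue class
modulo $d\ge2$ is at most $d^{O(1)}$.

For finite sets $X_1,X_2,X_3$ of nonnegative integers and an integer $h\ge0$, let
$E_h(X_1,X_2,X_3)$ be the number of pairs of triples
$(x_1,x_2,x_3),(x_1',x_2',x_3')\in X_1\times X_2\times X_3$ with
\[
x_1+x_2+x_3=x_1'+x_2'+x_3',\qquad
\lfloor x_r/2^h\rfloor=\lfloor x_r'/2^h\rfloor\quad(r=1,2,3).
\]
The next definition asks that this energy be essentially no larger than for
random sets.

\begin{definition}\label{def:regular}
Let $1/3<c\le1/2$. A Sidon set $\cA\subset\N$ is \emph{$c$-regular} if there are
sets $\cA_n\subset\cA\cap[1,2^n)$, not necessarily disjoint, and a function
$w(n)=o(n)$ with the following properties. For all large $n$,
\begin{equation}\label{eq:reg1}
2^{cn-w(n)}\le|\cA_n|\le2^{cn+w(n)}.
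\end{equation}
For all large $n_1\le n_2\le n_3$ and all $0\le h\le n_2$, with
$\sigma=n_1+n_2+n_3$,
\begin{equation}\label{eq:reg2}
E_h(\cA_{n_1},\cA_{n_2},\cA_{n_3})\le
2^{w(n_3)}\Big(2^{c\sigma}+2^{(2c-1)\sigma+h+\min(h,n_1)}\Big).
\end{equation}
\end{definition}

By \eqref{eq:triples}, pairs of triples with a common entry contribute at most
$6|\cA_{n_1}||\cA_{n_2}||\cA_{n_3}|$ to the energy. Given \eqref{eq:reg1}, the
first term in \eqref{eq:reg2} absorbs this after enlarging $w$. So to verify
\eqref{eq:reg2} it suffices to count pairs of disjoint triples.

\begin{lemma}\label{lem:half}
A Sidon set $\cA$ with $\cA(x)=x^{1/2+o(1)}$ is $1/2$-regular.
\end{lemma}

\begin{proof}
Take $\cA_n=\cA\cap[1,2^n)$. A pair of disjoint triples is determined by the three
nonzero differences $x_r-x_r'$. These have sum zero, and the first two are smaller
in absolute value than $2^{\min(h,n_1)}$ and $2^h$, respectively. Thus there are
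at most $4\cdot2^{h+\min(h,n_1)}$ such pairs.
\end{proof}

\begin{lemma}\label{lem:base}
There is a $(\sqrt2-1)$-regular Sidon set.
\end{lemma}

\begin{proof}
Put $c=\sqrt2-1$, so that $c+2c^2/(1-c)=1$. Independently for each $i\ge2$, choose
$q_i$ uniformly from the $\gg4^i/i$ primes in $(2^{2i-3},2^{2i-2})$. Let
$\omega_i$ be the least primitive root modulo $q_i$. Suppose that $1\le g\le k$
and that $D_2,\ldots,D_g$ are fixed integers with $0<|D_i|\le2^{3k^2}$. Each $D_i$
has at most $3k^2$ prime factors, so
\begin{equation}\label{eq:div}
\mathbb P(q_i\mid D_i\text{ for }2\le i\le g)
\le\prod_{i=2}^gO(k^34^{-i})\le2^{-g^2+O(k\log k)}.
\end{equation}

Fix a large $k_0$. For $k\ge k_0$, let $P_k$ be the largest power of $4$ not
exceeding $2^{ck^2-k^{3/2}}$, and let $\cP_k$ be the set of primes in
$(P_k,2P_k)$. These sets are disjoint, contain no $q_i$, and satisfy
$P_k/k^2\ll|\cP_k|\le P_k$. For $p\in\cP_k$ define
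\[
a_p=\sum_{i=2}^k\big(4^{i-1}+e_i(p)\big)2^{i^2},\qquad
\omega_i^{e_i(p)}\equiv p\pmod{q_i},\quad 0\le e_i(p)<q_i-1.
\]
We call the coefficient of $2^{i^2}$ the $i$th digit. It lies in
$[4^{i-1},2\cdot4^{i-1})$, so three such digits have sum less than $2^{2i+1}$.
Hence $a_p<2^{(k+1)^2}$, and an equality between sums of at most three numbers
$a_p$ holds digit by digit. Since $q_2\cdots q_k>2^{(k-1)^2}>2P_k$, the map
$p\mapsto a_p$ is injective.

\emph{Deletion.} Suppose that $a_{p_1}+a_{p_2}=a_{p_1'}+a_{p_2'}$ with
$\{p_1,p_2\}\ne\{p_1',p_2'\}$, so that the two pairs are disjoint. The $i$th digit
sum shows whether zero, one or two summands have an $i$th digit. After reordering,
therefore, $p_1,p_1'\in\cP_k$ and $p_2,p_2'\in\cP_l$ with $l\le k$. Then
\[
q_i\mid p_1p_2-p_1'p_2'\quad(2\le i\le l),\qquad
q_i\mid p_1-p_1'\quad(l<i\le k),
\]
and both differences are nonzero. The first conditions give
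$(l-1)^2\le ck^2+cl^2$, whence $l^2\le ck^2/(1-c)+O(k)$. Summing \eqref{eq:div}
over these $l$, we see that the expected number of such quadruples with a given
$k$ is at most
\begin{align*}
\sum_lP_k^2P_l^2\,2^{-k^2+O(k\log k)}
&\le|\cP_k|\,2^{(c+2c^2/(1-c)-1)k^2-k^{3/2}+O(k\log k)}\\
&=|\cP_k|\,2^{-k^{3/2}+O(k\log k)}.
\end{align*}
Delete $p_1$ for every such quadruple, and let $\cP_k^*$ be what remains of
$\cP_k$. The set $\cA=\{a_p:p\in\bigcup_k\cP_k^*\}$ is a Sidon set. By Markov's
inequality and the Borel--Cantelli lemma, almost surely
$|\cP_k^*|\ge|\cP_k|/2$ for all large $k$. For large $n$ put
\[
\cA_n=\{a_p:p\in\cP_k^*\},\qquad k=\lfloor\sqrt n\rfloor-1.
\]
Then $\cA_n\subset[1,2^n)$, and almost surely $|\cA_n|=2^{cn+O(n^{3/4})}$.

\emph{Energy.} For $k_0\le k_1\le k_2\le k_3$ and $1\le g\le k_2$, let
$Z=Z(k_1,k_2,k_3,g)$ count the pairs of disjoint triples
$(p_r),(p_r')\in\cP_{k_1}\times\cP_{k_2}\times\cP_{k_3}$ such that
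\begin{align}
q_i&\mid p_r-p_r'&&(g<i\le k_r,\ r=1,2,3),\label{eq:high}\\
q_i&\mid\prod_{r:\,k_r\ge i}p_r-\prod_{r:\,k_r\ge i}p_r'&&(2\le i\le g).
\label{eq:low}
\end{align}
Condition on the $q_i$ with $i>g$. As $p_r\ne p_r'$, the number of pairs
satisfying \eqref{eq:high} is at most
\[
\prod_{r=1}^3\frac{P_{k_r}^2}{\prod_{g<i\le k_r}q_i}
\le2^{(2c-1)(k_1^2+k_2^2+k_3^2)+2g^2+\min(g,k_1)^2+O(k_3)}.
\]
The differences in \eqref{eq:low} are nonzero by unique factorization, so
\eqref{eq:div} gives
\begin{equation}\label{eq:Z}
\mathbb EZ\le
2^{(2c-1)(k_1^2+k_2^2+k_3^2)+g^2+\min(g,k_1)^2+O(k_3\log k_3)}.
\end{equation}
Given $k_3$, there are at most $k_3^3$ choices of $(k_1,k_2,g)$. By Markov's
inequality and the Borel--Cantelli lemma, almost surely
$Z\le k_3^5\,\mathbb EZ$ for all of them once $k_3$ is large. Fix $(q_i)$ with
both almost sure properties.

Given large $n_1\le n_2\le n_3$ and $0\le h\le n_2$, take
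$k_r=\lfloor\sqrt{n_r}\rfloor-1$ and $g=\min(\lfloor\sqrt h\rfloor+1,k_2)$.
Consider a pair of disjoint triples counted by
$E_h(\cA_{n_1},\cA_{n_2},\cA_{n_3})$. Equality of the digit sums gives
\eqref{eq:low}. If $i>g$, then either $i^2\ge h$, or $i>k_2$ and only the third
summands can have an $i$th digit. In both cases $a_{p_r}$ and $a_{p_r'}$ have the
same $i$th digit, which gives \eqref{eq:high}. So there are at most $Z$ such
pairs. Since $k_r^2=n_r+O(\sqrt{n_3})$ and $g^2\le h+O(\sqrt{n_3})$, the bound
\eqref{eq:Z} yields \eqref{eq:reg2} with $w(n)=O(n^{3/4})$.
\end{proof}

The last lemma of this section supplies the tags.

\begin{lemma}\label{lem:tags}
Let $p$ be a sufficiently large prime, let $Q=p(p-1)/2$, and let $Y$ be an integer
with $1\le Y\le p^{1/20}$. There are disjoint sets $T_1,\ldots,T_Y\subset\Z/Q\Z$,
with union $T$, such that
\begin{enumerate}
\item[(i)] $T$ is a Sidon set;
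\item[(ii)] $T+T$ and $T+\{1,\ldots,Y\}$ are disjoint;
\item[(iii)] for all $u\in\Z/Q\Z$ and $1\le k_1,k_2,k_3\le Y$, there are at least
$p^{1/2}$ triples in $T_{k_1}\times T_{k_2}\times T_{k_3}$ with sum $u$, such that
no element occurs twice among all their entries.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the group of nonzero squares in $\F_p$. Identify $\Z/Q\Z$ with the
cyclic group $\F_p\times W$, and put $D=\{(x,x):x\in W\}$. This is a Sidon set,
because the sum and the product of two field elements determine them up to order.

Let $u=(\lambda,\mu^2)$. We count the solutions of
$x^2+y^2+z^2=\lambda$, $xyz=\mu$ in $\F_p$. For fixed $z\ne0$ this system is
equivalent to the two equations $(x\pm y)^2=g_\pm(z)/z$, where
$g_\pm(z)=\lambda z-z^3\pm2\mu$. The number of solutions is therefore
\[
\sum_{z\ne0}\big(1+\chi(zg_+(z))\big)\big(1+\chi(zg_-(z))\big)=p+O(\sqrt p).
\]
Weil's bound applies here because $zg_\pm(z)$ has a simple zero at $0$, and
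$g_+,g_-$ are coprime of odd degree. Passing to $(x^2,y^2,z^2)$, we find $\gg p$
unordered triples from $D$ with sum $u$. A repeated entry $(x,x)$ satisfies
$x^2(\lambda-2x)=\mu^2$, which has at most three solutions. By
\eqref{eq:triples}, there are $\gg p$ pairwise disjoint three-element subsets of
$D$ with sum $u$.

Put $I=\{1,\ldots,Y\}\subset\Z/Q\Z$. Discard each $t\in D$ with $t\in I$ or
$2t\in D+I$. For fixed $n$, the equation $2t=t'+n$ with $t,t'\in D$ reduces to a
monic quadratic equation over $\F_p$, so at most $3Y$ elements are discarded. On
the other elements form a graph by joining $t$ and $t'$ if $t+t'\in D+I$. Its
degrees are at most $Y$, since $t+t'=t''+n$ means that $t'-t''=n-t\ne0$. If a
triple $\{t,t',v\}$ with sum $u$ contains the edge $tt'$, then $v+t''=u-n$ for
some $t''\in D$ and $n\in I$. This leaves at most $2Y$ possibilities for $v$.
Hence $\gg p$ of our triples are independent sets of the graph. From these we can
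greedily select $\gg p/Y^2$ whose closed neighbourhoods are pairwise disjoint.

Independently for each vertex, assign each of the colours $1,\ldots,Y$ with
probability $1/(10Y^2)$, and no colour with the remaining probability. Let $T_k$
consist of the vertices of colour $k$ with no coloured neighbour. Then (i) and
(ii) hold. A selected triple, taken in a fixed order, lies in
$T_{k_1}\times T_{k_2}\times T_{k_3}$ with probability at least
\[
(10Y^2)^{-3}\big(1-1/(10Y)\big)^{3Y}\gg Y^{-6},
\]
and these events are independent. The expected number that occur is
$\gg p/Y^8\ge p^{3/5}$. Chernoff's inequality and a union bound over the $QY^3$
choices of $(u,k_1,k_2,k_3)$ show that (iii) holds with probability $1-o(1)$.
\end{proof}

\section{Construction}\label{sec:constr}

\subsection{Parameters}
Fix $1/3<c\le1/2$ and a $c$-regular Sidon set $\cA$. We may assume that $w$ is
nondecreasing and that $w(n)\ge\sqrt n$. From now on, implied constants may depend
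on these data. Choose positive integers $K_1<K_2<\cdots$ with
\begin{equation}\label{eq:K}
K_{j+1}/K_j\to\infty,\qquad w(K_{j+4})=o(K_j).
\end{equation}
For instance, put $\delta(n)=\sup_{v\ge n}w(v)/v$, let $K_j=j$ for $j\le4$, and set
$K_{j+4}=K_{j+3}\lceil1+\delta(K_j)^{-1/5}\rceil$. Then
$K_{j+4}\ll\delta(K_j)^{-4/5}K_j$, so $w(K_{j+4})\ll\delta(K_j)^{1/5}K_j$. Note
that \eqref{eq:K} implies $K_{j+4}\le K_j^2$ for large $j$.

Put $M_2=1$. For $j\ge3$ let $Y_j=2^{K_{j-2}+5}$, let $p_j$ be the least prime
congruent to $-1$ modulo $2Y_j^{20}M_{j-1}$, and put
\[
Q_j=p_j(p_j-1)/2,\qquad M_j=Q_jM_{j-1}.
\]
The $Q_j$ are odd and pairwise coprime. Linnik's theorem gives
$\log M_j\ll K_{j-2}+\log M_{j-1}$. Since $K_{j+1}/K_j\to\infty$, we obtain
\begin{equation}\label{eq:p}
p_j\ge Y_j^{20},\qquad \log M_j\ll K_{j-2}.
\end{equation}
For large $j$, let $T_{j,1},\ldots,T_{j,Y_j}\subset\Z/Q_j\Z$ be the sets given by
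Lemma \ref{lem:tags} for $(p_j,Y_j)$. Finally, put
\[
u_j=\big\lfloor\sqrt{K_{j-1}K_j}\big\rfloor,\qquad
f_j=\lceil\log_2M_{j+1}\rceil+3,
\]
so that
\begin{equation}\label{eq:uf}
f_j\ll K_{j-1}=o(u_j),\qquad u_j+f_j=o(K_j).
\end{equation}

Fix a large $J$. The integers $k\ge K_J$ are called \emph{levels}. The
\emph{epoch} of $k$ is the index $j$ with $K_j\le k<K_{j+1}$, and we put
$G_k=Y_{j+1}=2^{K_{j-1}+5}$. If $J$ is large enough, then
$K_{j+1}\le K_{j-4}^4\le Y_{j-2}$ for $j\ge J$. Thus $T_{i,k}$ is defined whenever
$k$ has epoch $j$ and $i\ge j-2$. We may also assume that
\begin{equation}\label{eq:G}
2G_k<2^k\quad(k\ge K_J),\qquad
\sum_{k\ge K_J}G_k^{-1}\le\sum_{j\ge J}K_{j+1}2^{-K_{j-1}}<1,
\end{equation}
and that $K_{j-1}<u_j-2$ and $u_j+f_j+2<K_j$ for $j\ge J$.

\subsection{A translated construction}
We first insert blocks of free binary digits into the elements of $\cA$. They will
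allow us to adjust residues modulo the $Q_i$. For $j\ge J$, call the positions in
$F_j=[u_j,u_j+f_j)$ \emph{free}, and call the two positions on each side of $F_j$
\emph{guards}. All other positions are \emph{data} positions. Let $\nu(k)$ and
$\phi(k)$ be the numbers of data positions and of free positions in $[0,k)$. By
\eqref{eq:K} and \eqref{eq:uf},
\begin{equation}\label{eq:nu}
\phi(k)=o(k),\qquad 0\le k-\nu(k)-\phi(k)\ll\log k.
\end{equation}

Let $\cD$ be the set of nonnegative integers whose guard digits vanish. For
$b\in\cD$, let $\pi(b)$ be the integer whose binary digits are the data digits of
$b$, in their original order. Define $\psi(b)$ in the same way from the free
digits. Then $(\pi,\psi)$ maps $\cD\cap[0,2^k)$ bijectively onto the integer points
of $[0,2^{\nu(k)})\times[0,2^{\phi(k)})$. When three elements of $\cD$ are added,
no carry passes beyond a pair of guards. So for elements of $\cD$,
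\begin{equation}\label{eq:freiman}
\sum_{r=1}^3b_r=\sum_{r=1}^3b_r'\quad\Longrightarrow\quad
\sum_{r=1}^3\pi(b_r)=\sum_{r=1}^3\pi(b_r'),\quad
\sum_{r=1}^3\psi(b_r)=\sum_{r=1}^3\psi(b_r').
\end{equation}
As $0\in\cD$, the same holds for sums of two terms. For each level $k$ put
\[
\cB_k=\{b\in\cD\cap[0,2^k):\pi(b)\in\cA_{\nu(k)}\},
\qquad\text{so that}\qquad|\cB_k|=2^{\phi(k)}|\cA_{\nu(k)}|.
\]

We make the following random choices, all independently.
\begin{enumerate}
\item[(i)] For each level $k$, of epoch $j$, and each $\tau\in T_{j,k}$, choose a
\emph{shift} $z_{k,\tau}$ uniformly from the integers in $[2^k,2^{k+4})$.
\item[(ii)] Each $a\in\cA$ receives at most one \emph{label} $(k,b,\tau)$. Here $k$
is a level, of epoch $j$ say, $b\in\cB_k$ satisfies $\pi(b)=a$, and
$\tau\in T_{j,k}$. Each such label has probability
\begin{equation}\label{eq:rho}
\rho_k=\big(2^{\phi(k)}Q_jG_k^2\big)^{-1}=2^{-o(k)}.
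\end{equation}
\end{enumerate}
A given $a$ receives a label of level $k$ with probability at most $G_k^{-2}$, so
(ii) makes sense by \eqref{eq:G}. If $a$ has the label $(k,b,\tau)$, put
\begin{equation}\label{eq:sa}
s_a=b+z_{k,\tau}\in[2^k,2^{k+5}).
\end{equation}
With $j$ the epoch of $k$, we say that $a$ is \emph{accepted} if
\begin{equation}\label{eq:accept}
s_a\equiv\tau\pmod{Q_j}\qquad\text{and}\qquad
(s_a\bmod Q_i)\in T_{i,k}\quad(i=j-1,j,j+1).
\end{equation}
Let $\cS_0=\{s_a:a\text{ is accepted}\}$. The set $\cS$ will be obtained from
$\cS_0$ by removing finitely many elements.

\section{The Sidon property}\label{sec:sidon}

We begin by showing that the numbers $s_a$ are well separated.

\begin{lemma}\label{lem:gap}
Almost surely there is $k^*$ with the following property. If $a\ne a'$ have labels
of levels $k\ge k'$ and $k\ge k^*$, then $|s_a-s_{a'}|>G_k$.
\end{lemma}

\begin{proof}
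Fix $k$. We bound the expected number of pairs $a\ne a'$ with labels $(k,b,\tau)$
and $(k',b',\tau')$ such that $k'\le k$ and $|s_a-s_{a'}|\le G_k$.

Suppose first that $(k,\tau)\ne(k',\tau')$. Since $a,a'<2^k$ and $\cA$ is a Sidon
set, there are $O(2^k)$ candidates for $(a,a')$. The element $a$ has level $k$
with probability at most $G_k^{-2}$. Given the labels and $z_{k',\tau'}$, the
inequality holds with probability $O(G_k2^{-k})$. These pairs contribute
$O(G_k^{-1})$.

If $(k,\tau)=(k',\tau')$, then $|b-b'|\le G_k$. By \eqref{eq:freiman}, $b-b'$
determines $a-a'$, which in turn determines $(a,a')$. So there are $O(G_k)$
candidates, each occurring with probability at most $G_k^{-2}$. These pairs also
contribute $O(G_k^{-1})$. Now apply \eqref{eq:G} and the Borel--Cantelli lemma.
\end{proof}

With $k^*$ as in Lemma \ref{lem:gap}, define
\[
\cS=\{s_a:a\text{ is accepted and has level at least }k^*\}.
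\]
The set $\cS_0\setminus\cS$ is finite by \eqref{eq:sa}. Each element of $\cS$
comes from a unique $a$, and so has a well-defined label, level and epoch.

\begin{lemma}\label{lem:sidon}
The set $\cS$ is a Sidon set.
\end{lemma}

\begin{proof}
Suppose that $s_1+s_2=s_3+s_4$, where $\{s_1,s_2\}$ and $\{s_3,s_4\}$ are disjoint
subsets of $\cS$. Let $k$ be the largest of the four levels, say that of $s_1$,
and let $j$ be its epoch. Lemma \ref{lem:gap} and \eqref{eq:G} give
\[
|s_2-s_4|=|s_1-s_3|>G_k,\quad |s_2-s_3|=|s_1-s_4|>G_k,\quad s_3+s_4>s_1>2G_k.
\]
So at most one of the four terms is at most $G_k$. By \eqref{eq:sa}, a term
exceeding $G_k=2^{K_{j-1}+5}$ has epoch $j-1$ or $j$. After renumbering, we may
assume that $s_1,s_3,s_4$ have epoch $j-1$ or $j$.

If $s_2$ had epoch at most $j-3$, then $1\le s_2\le Y_j$. Reducing the equation
modulo $Q_j$ and using \eqref{eq:accept} would contradict Lemma
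\ref{lem:tags}(ii). Hence all four epochs lie in $\{j-2,j-1,j\}$, and a term of
level $l$ has its residue modulo $Q_{j-1}$ in $T_{j-1,l}$. By Lemma
\ref{lem:tags}(i), $s_2$ is congruent to $s_3$ or $s_4$ modulo $Q_{j-1}$. The sets
$T_{j-1,l}$ are disjoint, so $s_2$ has the same level as $s_3$ or $s_4$. Thus all
four epochs lie in $\{j-1,j\}$, and Lemma \ref{lem:tags}(i) gives
\begin{equation}\label{eq:match}
\{s_1,s_2\}\equiv\{s_3,s_4\}\pmod{Q_i}\qquad(i=j-1,j)
\end{equation}
as multisets.

Define $\zeta_i:\Z/Q_i\Z\to\Z$ by $\zeta_i(\tau)=z_{l,\tau}$ if $\tau\in T_{i,l}$
for a level $l$ of epoch $i$, and by $\zeta_i(\tau)=0$ otherwise. Let $b_r$ be the
middle entry of the label of $s_r$. By \eqref{eq:accept},
\[
s_r=b_r+\zeta_{j-1}(s_r\bmod Q_{j-1})+\zeta_j(s_r\bmod Q_j)\qquad(1\le r\le4).
\]
The shifts cancel by \eqref{eq:match}, leaving $b_1+b_2=b_3+b_4$. Since $\cA$ is a
Sidon set, \eqref{eq:freiman} gives
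$\{\pi(b_1),\pi(b_2)\}=\{\pi(b_3),\pi(b_4)\}$. Each element of $\cA$ has at most
one label, so $\{s_1,s_2\}=\{s_3,s_4\}$, a contradiction.
\end{proof}

\section{\texorpdfstring{$\cS$ is an asymptotic basis of order $3-\eta$}{S is an
asymptotic basis of order 3-eta} almost surely}\label{sec:basis}

We treat all the required shapes of representation at once. Fix $\varepsilon>0$.
An \emph{$\varepsilon$-target for $m$} is a tuple $(m_1,m_2,m_3,H)$ of positive
integers with $m_1\le m_2\le m_3$, $m_1+m_2+m_3=m$, $H\le m_2$ and
\begin{equation}\label{eq:target}
H\min(H,m_1)\ge m^\varepsilon(m_1m_2m_3)^{1-c}.
\end{equation}
A triple $(s_1,s_2,s_3)$ \emph{meets} the target if
\[
s_1+s_2+s_3=m,\qquad|s_1-m_1|\le\tfrac12\min(H,m_1),\qquad|s_2-m_2|\le\tfrac12H.
\]

\subsection{Auxiliary lemmas}
Let $m$ be large in terms of $\varepsilon$, and fix an $\varepsilon$-target for
$m$. All estimates below are uniform in the target. Define integers $k_r$, $h$,
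$h_1$ and $\kappa$ by
\begin{gather*}
2^{k_r+2}\le m_r<2^{k_r+3},\qquad 2^{h+2}\le H<2^{h+3},\\
h_1=\min(h,k_1),\qquad\kappa=k_1+k_2+k_3.
\end{gather*}
Then \eqref{eq:target} gives
\begin{equation}\label{eq:room}
h+h_1-(1-c)\kappa\ge\varepsilon k_3-O(1).
\end{equation}
As $h\le k_2\le(1-c)\kappa$, it follows that $h_1\ge\varepsilon k_3-O(1)$. Let $j$
be the epoch of $k_3$. By \eqref{eq:uf},
\begin{equation}\label{eq:block}
K_{j-1}<u_j+f_j\le h_1\le k_1.
\end{equation}
In particular, each $k_r$ has epoch $j-1$ or $j$.

Let $\cC$ be the set of $\bb=(b_1,b_2,b_3)\in\cB_{k_1}\times\cB_{k_2}\times\cB_{k_3}$
such that $\pi(b_1),\pi(b_2),\pi(b_3)$ are distinct and the digits of each $b_r$ in
$F_j$ form an integer in $[2^{f_j-2},2^{f_j-1})$. These conditions retain a
proportion $1/64-o(1)$ of all triples. Put
\[
\cU=\{(v_1,v_2,-v_1-v_2)\in\Z^3:0\le v_1<2^{h_1},\ 0\le v_2<2^h\},
\]
and for $\yy\in\Z^3$ let $R(\yy)=|\{\bb\in\cC:\yy-\bb\in\cU\}|$. The function $R$
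is supported in the box $|y_r|<2^{k_r+1}$ $(r=1,2,3)$, which has at most
$2^{\kappa+6}$ points.

\begin{lemma}\label{lem:popular}
This box has a subset $\cY$ with $|\cY|\ge2^{\kappa-O(w(k_3))}$ such that
$R(\yy)\ge m^{\varepsilon-o(1)}$ for all $\yy\in\cY$.
\end{lemma}

\begin{proof}
Put $\sigma=\sum_r\nu(k_r)$, $\Phi=\sum_r\phi(k_r)$ and
$E=E_h(\cB_{k_1},\cB_{k_2},\cB_{k_3})$. By \eqref{eq:reg1},
\begin{equation}\label{eq:C}
|\cC|\gg2^{c\sigma+\Phi-3w(k_3)},\qquad|\cU|=2^{h+h_1}.
\end{equation}
Let $(\bb,\bb')$ be counted by $E$. By \eqref{eq:freiman}, its image under $\pi$ is
counted by $E_{\nu(h)}(\cA_{\nu(k_1)},\cA_{\nu(k_2)},\cA_{\nu(k_3)})$. In the bound
\eqref{eq:reg2} for this energy the second term dominates, by \eqref{eq:nu} and
\eqref{eq:room}. There are $2^\Phi$ choices for the free digits of $\bb$. Given
these, there are at most $2^{\phi(h_1)}$ choices for $\psi(b_1')$ and at most
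$2^{\phi(h)}$ for $\psi(b_2')$, and then \eqref{eq:freiman} determines
$\psi(b_3')$. Therefore
\begin{equation}\label{eq:E}
\begin{aligned}
E&\ll2^{w(k_3)+(2c-1)\sigma+\nu(h)+\nu(h_1)}\,2^{\Phi+\phi(h)+\phi(h_1)}\\
&\le2^{w(k_3)+(2c-1)\sigma+\Phi}\,|\cU|.
\end{aligned}
\end{equation}

The triples counted by $R(\yy)$ have a common sum, and the vector
$(\lfloor b_r/2^h\rfloor)_{r\le3}$ takes at most $12$ values on them. By
Cauchy--Schwarz, at least $R(\yy)^2/12$ pairs of them are counted by $E$. Each pair
arises from at most $|\cU|$ points $\yy$. Hence
\[
\sum_{\yy}R(\yy)=|\cC||\cU|,\qquad\sum_{\yy}R(\yy)^2\le12|\cU|E.
\]
Let $\cY$ be the set where $R(\yy)\ge|\cC||\cU|2^{-\kappa-7}$. This threshold is at
least $m^{\varepsilon-o(1)}$ by \eqref{eq:nu}, \eqref{eq:room} and \eqref{eq:C}.
The set $\cY$ carries at least half of $\sum R(\yy)$. So Cauchy--Schwarz,
\eqref{eq:C} and \eqref{eq:E} give
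\[
|\cY|\gg\frac{|\cC|^2|\cU|}{E}\gg2^{\sigma+\Phi-7w(k_3)}.
\]
Finally, $\sigma+\Phi=\kappa-O(\log k_3)$ by \eqref{eq:nu}.
\end{proof}

The loss in the size of $\cY$ is governed by $w$ alone, and not by the number of
free digits. This is why there are enough tags to make up for it.

\begin{lemma}\label{lem:meet}
With probability $1-O(m^{-10})$, the target is met by a triple of elements
$s_r\in\cS_0$ with $s_r\ge2^{k_r}$.
\end{lemma}

\begin{proof}
We expose the shifts first and the labels afterwards.

\emph{The shifts.} Put $L=\lceil p_{j-1}^{1/2}\rceil$, so that $L\ge2^{10K_{j-3}}$
by \eqref{eq:p}. For $j-2\le i\le j+1$ and $1\le\ell\le L$, use Lemma
\ref{lem:tags}(iii) to fix
\[
(t_1^{i,\ell},t_2^{i,\ell},t_3^{i,\ell})\in T_{i,k_1}\times T_{i,k_2}\times T_{i,k_3},
\qquad t_1^{i,\ell}+t_2^{i,\ell}+t_3^{i,\ell}\equiv m\pmod{Q_i}.
\]
For each $i\in\{j-1,j\}$ we take the $3L$ entries to be distinct. For the other two
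values of $i$, one triple may serve for all $\ell$. Let $\tau_r^\ell=t_r^{i,\ell}$,
where $i$ is the epoch of $k_r$. The $3L$ shifts $z_{k_r,\tau_r^\ell}$ have distinct
indices, so the vectors
\[
\yy^\ell=\big(m_r-z_{k_r,\tau_r^\ell}\big)_{r\le3}\qquad(1\le\ell\le L)
\]
are independent. If $|y_r|<2^{k_r+1}$, then $m_r-y_r\in[2^{k_r},2^{k_r+4})$. Lemma
\ref{lem:popular} and \eqref{eq:K} therefore give
\[
\mathbb P(\yy^\ell\in\cY)=\frac{|\cY|}{15^3\,2^\kappa}
\ge2^{-O(w(K_{j+1}))}\ge2^{-K_{j-3}}.
\]
The probability that no $\yy^\ell$ lies in $\cY$ is at most
$\exp(-2^{9K_{j-3}})$. This is $O(m^{-10})$, since
$\log m\ll K_{j+1}\le K_{j-3}^2$. Now fix all the shifts, together with an index
$\ell$ for which $\yy=\yy^\ell\in\cY$. Write $\tau_r=\tau_r^\ell$ and
$z_r=z_{k_r,\tau_r}$.

\emph{The residues.} Let $\bb$ be counted by $R(\yy)$. The $Q_i$ are odd and
pairwise coprime, so there are integers $0\le d_1,d_2<M_{j+1}$ with
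\begin{equation}\label{eq:adjust}
b_r+2^{u_j}d_r+z_r\equiv t_r^{i,\ell}\pmod{Q_i}\qquad(j-2\le i\le j+1)
\end{equation}
for $r=1,2$. Put $d_3=-d_1-d_2$, $b_r^*=b_r+2^{u_j}d_r$ and $s_r=b_r^*+z_r$. Then
$\sum s_r=\sum(y_r+z_r)=m$, so \eqref{eq:adjust} holds for $r=3$ as well. Since
$|d_r|<2^{f_j-2}$ and $\bb\in\cC$, the numbers $b_r$ and $b_r^*$ differ only in the
block $F_j$. Thus $b_r^*\in\cB_{k_r}$ and $\pi(b_r^*)=\pi(b_r)$. Moreover
$s_r-m_r=b_r^*-y_r$, so \eqref{eq:block} gives
\[
|s_1-m_1|\le2^{h_1+1}\le\tfrac12\min(H,m_1),\qquad
|s_2-m_2|\le2^{h+1}\le\tfrac12H.
\]
Hence $(s_1,s_2,s_3)$ meets the target, and $s_r\ge z_r\ge2^{k_r}$.

\emph{The labels.} Suppose that $\pi(b_r)$ receives the label
$(k_r,b_r^*,\tau_r)$ for $r=1,2,3$. By \eqref{eq:adjust} all three elements are
then accepted, so $s_1,s_2,s_3\in\cS_0$. As the $\pi(b_r)$ are distinct, this event
has probability $\rho_{k_1}\rho_{k_2}\rho_{k_3}=m^{-o(1)}$ by \eqref{eq:rho}.

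As $\bb$ varies, the triples $(\pi(b_1),\pi(b_2),\pi(b_3))$ have a common sum by
\eqref{eq:freiman}. Each arises from at most $2^{3\phi(k_3)}=m^{o(1)}$ triples
$\bb$. By \eqref{eq:triples}, we can therefore select at least
$m^{\varepsilon-o(1)}$ triples $\bb$ whose images under $\pi$ are pairwise
disjoint. The corresponding events are independent. So the probability that none
occurs is at most $\exp(-m^{\varepsilon-o(1)})=O(m^{-10})$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main}, \ref{thm:more} and \ref{thm:equiv}}
We deduce the three theorems from one statement.

\begin{proposition}\label{prop:transfer}
Let $1/3<c\le1/2$, and suppose that a $c$-regular Sidon set exists. Then there is
a Sidon set $\cS\subset\N$ with $\cS(x)=x^{c+o(1)}$ for which the conclusions of
Theorem \ref{thm:more} hold in the ranges
\[
0<\alpha\le\beta\le1,\quad\alpha+\beta>\frac1c-1,
\qquad\text{and}\qquad\theta>\frac{3(1-c)}2.
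\]
\end{proposition}

\begin{proof}
Each $m$ has at most $m^3$ targets. Apply Lemma \ref{lem:meet} and the
Borel--Cantelli lemma with $\varepsilon=1/n$ for each $n\in\N$. Recall that
$\cS_0\setminus\cS$ is finite and that $k_1\ge\varepsilon k_3-O(1)$. Together with
Lemma \ref{lem:sidon}, this shows that almost surely $\cS$ is a Sidon set with the
following property: for each $\varepsilon>0$ and all large $m$, every
$\varepsilon$-target for $m$ is met by a triple from $\cS$. Fix such an outcome.

For (i), take $m_1=\lfloor m^\alpha/4\rfloor$, $m_2=H=\lfloor m^\beta/4\rfloor$ and
$m_3=m-m_1-m_2$. For large $m$ this is an $\varepsilon$-target whenever
$0<\varepsilon<c(1+\alpha+\beta)-1$. A triple meeting it has $s_1\le3m^\alpha/8$
and $s_2\le3m^\beta/8$, and hence $s_3\ge m/4$.

For (ii), we may assume that $\theta<1$. Take each $m_r$ within $1$ of $m/3$, and
take $H=\lfloor m^\theta/2\rfloor$. For large $m$ this is an $\varepsilon$-target
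whenever $0<\varepsilon<2\theta-3(1-c)$. A triple meeting it has
$|s_r-m/3|\le H+1\le m^\theta$ for all $r$.

Finally, \eqref{eq:sa} and \eqref{eq:reg1} give
$\cS(x)\le\sum_{K_J\le k\le\log_2x}|\cA_{\nu(k)}|\le x^{c+o(1)}$. Part (i) with
$\beta=1$ and \eqref{eq:count} then give $\cS(x)\ge x^{(1-c\alpha)/2-o(1)}$ for
every $\alpha\in(1/c-2,1)$. Letting $\alpha$ decrease to $1/c-2$ yields
$\cS(x)\ge x^{c-o(1)}$.
\end{proof}

By Lemma \ref{lem:base}, the proposition applies with $c=\sqrt2-1$. Then
$1/c-1=\sqrt2$ and $3(1-c)/2=3-3/\sqrt2$, which are the ranges in Theorem
\ref{thm:more}. The choice $\alpha=1-\eta$, $\beta=1$ is allowed for every
$0<\eta<2-\sqrt2$. This proves Theorems \ref{thm:main} and \ref{thm:more}.

If statement (a) of Theorem \ref{thm:equiv} holds, then by Lemma \ref{lem:half}
the proposition applies with $c=1/2$. This gives (b) and the last assertion of that
theorem. Conversely, \eqref{eq:count} and the bound
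$\cS(x^{1-\eta})\ll x^{(1-\eta)/2}$ show that an asymptotic Sidon basis of order
$3-\eta$ satisfies
\begin{equation}\label{eq:converse}
\cS(x)\gg x^{(1+\eta)/4}.
\end{equation}
Letting $\eta$ tend to $1$ shows that (b) implies (a). \qed

\section{Remarks and open problems}\label{sec:remarks}

For a set with $\cS(x)\le x^{c+o(1)}$, both ranges in Proposition
\ref{prop:transfer} are optimal up to their endpoints. Property (i) requires
$\cS(x^\alpha)\cS(x^\beta)\cS(x)\gg x$, and so $\alpha+\beta\ge1/c-1$. Property (ii)
with $\theta<1$ requires $\gg x^{\theta/3}$ elements in each subinterval of $[x,2x]$
of length $20x^\theta$, because the triples from that interval must represent
$\gg x^\theta$ integers. Hence $\cS(2x)\gg x^{1-2\theta/3}$, and so
$\theta\ge3(1-c)/2$. In particular, no Sidon set admits $\theta<3/4$, and a Sidon
set admitting some $\theta<3-3/\sqrt2$ would improve Ruzsa's exponent.

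For Problem \ref{prob:xi} the corresponding implication is weaker. By
\eqref{eq:converse}, any $\eta>4\sqrt2-5=0.6568\ldots$ would improve Ruzsa's
exponent. Between $2-\sqrt2$ and this value, \eqref{eq:count} leaves room for a set
that is denser than Ruzsa's at some scales only.

\begin{problem}
Is some Sidon set, possibly one for which $\log\cS(x)/\log x$ oscillates, an
asymptotic basis of order $3-\eta$ with $\eta>2-\sqrt2$?
\end{problem}

At $c=1/2$ the energy condition follows from density alone, by Lemma
\ref{lem:half}. We do not know whether it can be dispensed with for smaller $c$.

\begin{problem}
Let $\sqrt2-1<c<1/2$. Does the existence of a Sidon set with counting function
$x^{c+o(1)}$ imply the existence of a $c$-regular one?
\end{problem}

By Proposition \ref{prop:transfer}, a positive answer would turn any such exponent
$c$ into the range $\eta<3-1/c$.

\end{document}
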